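\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[a4paper]{geometry}
\usepackage{enumerate,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{notation}{Notation}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}{Question}

\newcommand{\N}{\mathbb{N}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\ud}{\overline{d}}
\newcommand{\Bd}{\overline{Bd}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[$\U$-Frequent hypercyclicity: short proofs]{$\U$-Frequent hypercyclicity, products and weighted densities: short proofs}
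\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ernst, Esser and Menet proved that $\U$-frequent hypercyclicity, reiterative hypercyclicity and their weighted versions pass from an operator to its $n$-fold product. We give a short self-contained proof by rescaling one orbit. It needs no weak mixing, no theorem on difference sets and no induction on $n$. It also removes one of the two hypotheses of their general theorem and applies unchanged to infinite $\ell^p$-sums. We include short proofs of their other two theorems, on the comparison of weighted densities and on chaos.
\end{abstract}

\maketitle

Throughout, $T$ is a bounded operator on a real or complex Banach space $X$. We assume that $X$ is separable, as it must be to contain a dense orbit. For $x\in X$ and $V\subseteq X$, put $N(x,V)=\{j\in\N: T^jx\in V\}$, where $\N=\{0,1,2,\dots\}$. The vector $x$ is \emph{hypercyclic} if $N(x,V)\neq\emptyset$ for all non-empty open sets $V$. It is \emph{$\U$-frequently hypercyclic} \cite{Shk}, respectively \emph{reiteratively hypercyclic} \cite{BMPP}, if all these sets have positive upper density $\ud$, respectively positive upper Banach density $\Bd$. Here
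\[
\ud(A)=\limsup_{s\to\infty}\frac{\#(A\cap[0,s])}{s+1},
\qquad
\Bd(A)=\limsup_{\#I\to\infty}\frac{\#(A\cap I)}{\#I},
\]
and $I$ runs over the finite intervals of $\N$ (see \cite[Example 12(b)]{BG} for the usual equivalent forms of $\Bd$). We write $UFHC(T)$ and $RHC(T)$ for the two sets of vectors, and the operator takes the name of any such vector it possesses. A hypercyclic operator whose periodic points are dense is called \emph{chaotic}.

De la Rosa and Read \cite{DR} found a hypercyclic operator $T$ which is not weakly mixing, meaning that $T\times T$ is not hypercyclic. B\`es, Menet, Peris and Puig \cite{BMPP} showed that reiterative hypercyclicity rules this out. In another direction, Menet \cite{Men} showed that chaos implies reiterative hypercyclicity but not $\U$-frequent hypercyclicity. Ernst, Esser and Menet \cite{EEM} introduced a class $\cS$ of weights whose densities lie between $\ud$ and $\Bd$, and they settled two questions left by these results.

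\begin{question}\label{Q1}
Do $\U$-frequent hypercyclicity and reiterative hypercyclicity pass from $T$ to $T\times T$?
\end{question}

\begin{question}\label{Q2}
Is there one weight in $\cS$ with respect to which all chaotic operators are $\U$-frequently hypercyclic?
\end{question}

Our main purpose is to simplify their positive answer to Question~\ref{Q1}. We also reprove the two other theorems announced in their introduction. The three sections below share notation but are otherwise independent.

Section~\ref{sec1} defines the weighted notions and locates them as follows.

\begin{theorem*}[\cite{EEM}]
One has $UFHC(T)=\bigcap_{a\in\cS}UFHC_a(T)$ and $RHC(T)=\bigcup_{a\in\cS}UFHC_a(T)$. Moreover, $T$ is $\U$-frequently hypercyclic exactly when it is so with respect to all $a\in\cS$, and reiteratively hypercyclic exactly when it is $\U$-frequently hypercyclic with respect to at least one $a\in\cS$.
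\end{theorem*}

Section~\ref{sec2} proves the product theorem, together with its version for Furstenberg families.

\begin{maintheorem}[\cite{EEM}]
For every $n\geq1$, each of the following properties passes from $T$ to the $n$-fold product $T\times\cdots\times T$:
\begin{itemize}
\item $\U$-frequent hypercyclicity;
\item reiterative hypercyclicity;
\item $\U$-frequent hypercyclicity with respect to a given admissible weight, in particular a given weight of $\cS$.
\end{itemize}
\end{maintheorem}

The proof in \cite{EEM} starts from the fact that, for a set $A$ of positive density, the integers $k$ for which $A\cap(A-k)$ is large have bounded gaps. This comes from Bayart and Ruzsa \cite{BR} and from \cite{BMPP}, and it is reproved in \cite{EEM} for weighted densities. Weak mixing is then deduced from a theorem of Grosse-Erdmann and Peris \cite{GP}. Next, the long intervals given by weak mixing are intersected with the set above, and finally the result is iterated. Grivaux and L\'opez-Mart\'inez \cite[Theorem 5.5]{GL} gave another proof, through invariant measures, for reiteratively hypercyclic adjoint operators.

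We replace these steps by one observation. The vectors we use have the form
\[
Py+t\,QT^ky,
\]
where $y$ is hypercyclic and $P,Q\colon X\to X^n$ have powers of $T$ as coordinates. The first term produces the visits. The second term places the starting point wherever we wish, however small $t>0$ is. So this term only has to be \emph{bounded} at many of the visiting times, uniformly in $k$, and that holds because a bounded monotone function has a limit. The idea has several precedents. Grivaux \cite{Gri} obtained weak mixing from a dense set of bounded orbits. Grivaux and Matheron \cite{GM} combined rescaling with the supremum of the densities of visits to large balls, in their parameter $c(T)$. Operators commuting with $T$ were used for products of recurrent operators in \cite[Theorem 9.1]{CMP}.

Section~\ref{sec3} gives the negative answer to Question~\ref{Q2}, using a variant of Menet's operator whose iterates can be written down explicitly.

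\section{Weighted densities between $\ud$ and $\Bd$}\label{sec1}

\begin{notation}
For a sequence $a=(a_j)_{j\in\N}$ of positive numbers and $A\subseteq\N$, put
\[
\sigma_s=\sum_{j=0}^s a_j,\qquad
\mu_s(A)=\frac1{\sigma_s}\sum_{j=0}^s a_j\one_A(j),\qquad
\ud_a(A)=\limsup_{s\to\infty}\mu_s(A).
\]
We call $a$ \emph{admissible} if it is monotone, $\sigma_s\to\infty$ and $a_s/\sigma_s\to0$. The class $\cS$ consists of the non-decreasing sequences $a$ tending to infinity for which $v_j=a_j/\sigma_{j-1}$ ($j\ge1$) is non-increasing and tends to $0$.
\end{notation}

All the weights used in \cite{EEM} for products are admissible: the constant weight, which gives $\ud$, the weights of $\cS$, and the non-increasing weights with divergent sum.

\begin{definition}
We denote by $UFHC_a(T)$ the set of vectors $x$ with $\ud_a(N(x,V))>0$ for all non-empty open sets $V$. When this set is non-empty, $T$ is \emph{$\U$-frequently hypercyclic with respect to $a$}.
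\end{definition}

The comparisons in the next proposition are from \cite{EM} and \cite{EEM}. The first two are summations by parts.

\begin{proposition}\label{compare}
If $a\in\cS$, then $\ud\leq\ud_a\leq\Bd$. The weight $a_j=j+1$ belongs to $\cS$ and satisfies $\ud_a\leq2\ud$.
\end{proposition}

\begin{proof}
Let $\delta>\ud_a(A)$. The sums $G_t=\sum_{j\leq t}a_j(\one_A(j)-\delta)$ are eventually negative, so they are bounded above by some $C$. Hence
\[
\sum_{j\leq s}(\one_A(j)-\delta)=\frac{G_s}{a_s}+\sum_{t<s}G_t\Big(\frac1{a_t}-\frac1{a_{t+1}}\Big)\leq\frac C{a_0},
\]
and $\ud(A)\leq\delta$.

Now let $\delta>\Bd(A)$. There is $C$ such that $\#(A\cap I)\leq\delta\,\#I+C$ for all finite intervals $I$. With $a_{-1}=0$,
\[
\sum_{j\leq s}a_j(\one_A(j)-\delta)=\sum_{t\leq s}(a_t-a_{t-1})\sum_{j=t}^s(\one_A(j)-\delta)\leq Ca_s .
\]
Dividing by $\sigma_s$ gives $\ud_a(A)\leq\delta$.

Finally, for $a_j=j+1$ we have $v_j=2/j$, and $a_j/\sigma_s\leq2/(s+1)$ for $j\leq s$.
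\end{proof}

For the converse we keep the weight of \cite[Proposition 1.6]{EEM}.

\begin{proposition}\label{approach}
Given sets $A_n\subseteq\N$ ($n\in\N$), some $a\in\cS$ satisfies $\ud_a(A_n)\geq\Bd(A_n)/e$ for all $n$.
\end{proposition}

\begin{proof}
For any set $A$ and any $p\geq1$, infinitely many intervals of length $p$ contain at least $p\,\Bd(A)$ points of $A$; otherwise, cutting long intervals into pieces of length $p$ would contradict the definition of $\Bd(A)$. Let $p\mapsto n(p)$ take every value infinitely often. Starting from $k_1=1$, choose $k_{p+1}>k_p+p$ so that
\[
\#\big(A_{n(p)}\cap[k_p,k_p+p[\,\big)\geq p\,\Bd(A_{n(p)})\qquad(p\geq2).
\]
Put $a_0=1$ and $a_j=\sigma_{j-1}/p$ for $k_p\leq j<k_{p+1}$, so that $v_j=1/p$ on this block. The ratio $a_{j+1}/a_j=(1+v_j)v_{j+1}/v_j$ equals $1+1/p$ inside the block and $1$ on passing to the next one. Since $a_1=a_0$ and $\prod(1+1/p)=\infty$, we get $a\in\cS$. For $s=k_p+p-1$ we have $\sigma_s=(1+1/p)^p\sigma_{k_p-1}\leq e\,p\,a_{k_p}$. Therefore $\mu_s(A_{n(p)})\geq\Bd(A_{n(p)})/e$ for all $p\geq2$.
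\end{proof}

\begin{theorem}
The first theorem of the introduction holds.
\end{theorem}

\begin{proof}
By Proposition~\ref{compare}, $UFHC(T)\subseteq UFHC_a(T)\subseteq RHC(T)$ for all $a\in\cS$, and the first inclusion is an equality for $a_j=j+1$. If $x\in RHC(T)$, apply Proposition~\ref{approach} to the sets $N(x,V_n)$, where $(V_n)$ is a base of non-empty open sets. This gives $a\in\cS$ with $x\in UFHC_a(T)$.
\end{proof}

\section{Products of $\cA$-hypercyclic operators}\label{sec2}

We use the language of Bonilla and Grosse-Erdmann \cite{BG}, which treats all the densities at once. Write $A-k=\{j\in\N:j+k\in A\}$.

\begin{definition}
An \emph{upper Furstenberg family} is a non-empty family $\cA$ of non-empty subsets of $\N$ of the form $\cA=\bigcup_{\delta\in D}\cA_\delta$, where $\cA_\delta=\bigcap_{m\in M}\cA_{\delta,m}$ and $M$ is countable, such that:
\begin{enumerate}[(i)]
\item each $A\in\cA_{\delta,m}$ has a finite subset all of whose supersets belong to $\cA_{\delta,m}$;
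\item for each $A\in\cA$, the sets $A-k$ ($k\in\N$) all lie in a common $\cA_\delta$.
\end{enumerate}
A vector $x$, and then also $T$, is \emph{$\cA$-hypercyclic} if $N(x,V)\in\cA$ for all non-empty open sets $V$.
\end{definition}

By (i), each $\cA_\delta$ is stable under taking supersets. Our proofs will not use (ii).

\begin{example}\label{ex}
Let $\rho$ be either $\Bd$ or $\ud_a$ with $a$ admissible. For $0<\delta<1$ and $m\in\N$, let $\cA_{\delta,m}$ consist of the sets $A$ such that, respectively,
\[
\#(A\cap I)>\delta\,\#I\ \text{ for some interval with }\#I>m,
\]
or $\mu_s(A)>\delta$ for some $s\geq m$. Then (i) holds, and
\[
\rho(A)>\delta\ \Longrightarrow\ A\in\cA_\delta\ \Longrightarrow\ \rho(A)\geq\delta .
\]
So $\cA$ is the family of sets with $\rho(A)>0$. Replacing $A$ by $A-1$ changes $\#(A\cap I)$ by at most $1$, and by monotonicity of $a$,
\begin{equation}\label{shift}
|\mu_s(A-1)-\mu_s(A)|\leq\frac{a_0+a_s+\sum_{j=1}^s|a_j-a_{j-1}|}{\sigma_s}=\frac{2\max(a_0,a_s)}{\sigma_s}\longrightarrow0 .
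\end{equation}
In particular (ii) holds.
\end{example}

We need the following implication of \cite[Theorem 15]{BG}, and recall its proof.

\begin{lemma}\label{baire}
Let $S$ be an operator on a separable Banach space $Y$. Suppose that for each non-empty open set $V\subseteq Y$ there is $\delta\in D$ such that $\{z\in Y:N(z,V)\in\cA_\delta\}$ is dense. Then $S$ is $\cA$-hypercyclic.
\end{lemma}

\begin{proof}
By (i) and continuity, the sets $\{z:N(z,V)\in\cA_{\delta,m}\}$ are open. So the dense sets in the statement are $G_\delta$ sets. Intersect them as $V$ runs over a countable base, and apply Baire's theorem.
\end{proof}

Here is the rescaling argument.

\begin{theorem}\label{key}
Let $\cA$ be an upper Furstenberg family and $y$ a hypercyclic vector for $T$. Suppose that for each open ball $W$ centred at $y$ there are $\delta\in D$ and $R>0$ such that
\begin{equation}\label{star}
C_k:=\{j\in\N:\ T^jy\in W\ \text{and}\ \|T^{j+k}y\|\leq R\}\in\cA_\delta\quad\text{for all }k\in\N.\tag{$*$}
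\end{equation}
Then the operator $S=T\times\cdots\times T$ on $Y=X^n$ is $\cA$-hypercyclic for every $n\geq1$.
\end{theorem}

\begin{proof}
Let $\cP$ be the set of operators $x\mapsto(T^{k_1}x,\dots,T^{k_n}x)$ from $X$ to $Y$. Each $P\in\cP$ satisfies $SP=PT$, and $\{Py:P\in\cP\}$ is dense in $Y$.

Let $V\subseteq Y$ be non-empty and open. Choose $P\in\cP$ with $Py\in V$, and then a ball $W$ centred at $y$ and $\varepsilon>0$ with $P(W)+B(0,\varepsilon)\subseteq V$. Let $\delta$ and $R$ be given by \eqref{star}.

Let $U\subseteq Y$ be non-empty and open. Choose $Q\in\cP$ with $Py+Qy\in U$, and $t>0$ with $t\|Q\|R<\varepsilon$. The orbit of $ty$ is dense, so some $tT^ky$ is close enough to $y$ that
\[
z:=Py+t\,QT^ky\in U .
\]
For every $j\in C_k$,
\[
S^jz=PT^jy+t\,QT^{j+k}y\in P(W)+B(0,\varepsilon)\subseteq V .
\]
Thus $N(z,V)\in\cA_\delta$. Since $\delta$ does not depend on $U$, Lemma~\ref{baire} applies.
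\end{proof}

For densities, condition \eqref{star} is automatic.

\begin{proof}[Proof of the Main Theorem]
Let $\rho$ and $\cA$ be as in Example~\ref{ex}, and let $y$ be $\cA$-hypercyclic. Let $W$ be an open ball centred at $y$, and put $A=N(y,W)$ and $\delta=\rho(A)/2>0$. We check \eqref{star}.

Choose a sequence of averages (the $\mu_s$ with $s\to\infty$, or uniform averages on intervals whose lengths tend to infinity) whose values on $A$ tend to $\rho(A)$. Their limit $\nu$ along a free ultrafilter is a finitely additive probability on the subsets of $\N$. It satisfies $\nu\leq\rho$ and $\nu(A)=2\delta$, and $\nu(E-1)=\nu(E)$ for all $E$ by the estimates of Example~\ref{ex}.

Put $H_R=\{j:\|T^jy\|\leq R\}$. The function $R\mapsto\nu(H_R)$ is non-decreasing and bounded, so we can fix $R>0$ such that
\[
\nu(H_{R'}\setminus H_R)<\delta\qquad\text{for all }R'\geq R .
\]
Let $k\in\N$. Since $T^k(W)$ is bounded, $A\subseteq H_{R'}-k$ for some $R'\geq R$. Hence
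\[
A\setminus C_k\subseteq(H_{R'}\setminus H_R)-k ,
\]
and so $\nu(A\setminus C_k)<\delta$. It follows that $\rho(C_k)\geq\nu(C_k)>\delta$, whence $C_k\in\cA_\delta$. Theorem~\ref{key} concludes the proof.
\end{proof}

The general result of \cite[Theorem 2.5 and Corollary 2.6]{EEM} follows just as quickly. It is stated there with an additional hypothesis, that all the translates $A-k$ of all the sets of a given $\cA_{\delta'}$ lie in a common $\cA_\delta$. This hypothesis is not needed.

\begin{corollary}\label{general}
Let $\cA$ be an upper Furstenberg family. Suppose that for each $A\in\cA$ there is $\delta\in D$ such that $K=\{k\in\N:A\cap(A-k)\in\cA_\delta\}$ has bounded gaps. If $T$ is $\cA$-hypercyclic, then so is its $n$-fold product for every $n\geq1$.
\end{corollary}

\begin{proof}
Let $y$ be $\cA$-hypercyclic, let $W$ be an open ball centred at $y$, and take $\delta$ and $K$ for $A=N(y,W)$. Since $K\neq\emptyset$, we have $A\in\cA_\delta$, that is, $0\in K$. So there is $L$ such that each $k\in\N$ can be written $k=k'+r$ with $k'\in K$ and $0\leq r\leq L$. Let $R$ bound the norm on $W\cup T(W)\cup\dots\cup T^L(W)$. Then $C_k\supseteq A\cap(A-k')$, which gives \eqref{star}.
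\end{proof}

Infinite products are asked about in \cite[Question 4]{EEM}. For the usual Banach sums they need no further work.

\begin{corollary}
The Main Theorem and Corollary~\ref{general} remain true for the operator $T\times T\times\cdots$ on $\ell^p(X)$, $1\leq p<\infty$, and on $c_0(X)$.
\end{corollary}

\begin{proof}
In the proof of Theorem~\ref{key}, let $\cP$ consist of the operators $x\mapsto(T^{k_1}x,\dots,T^{k_n}x,0,0,\dots)$, with $n$ arbitrary. The two properties of $\cP$ used there still hold.
\end{proof}

\begin{remark}
The relation $SP=PT$ is where we use that all the factors are equal. This matters: a product of two different $\U$-frequently hypercyclic operators need not be $\U$-frequently hypercyclic \cite[Theorem 4.2]{BGMM}.
\end{remark}

\section{Chaos and weighted densities}\label{sec3}

The next theorem contains \cite[Theorem 3.7]{EEM}, which is the case $a\in\cS$. The proof given there rests on several results about the operators of C-type of \cite{GMM}. We keep the design of Menet \cite{Men}, with cyclic blocks feeding into earlier ones, and the kind of block estimates he uses. We make two changes. Each block feeds into a term of a dense sequence, which makes transitivity immediate. Also, a single maximum replaces the recursive search for a dominant block.

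\begin{theorem}
Let $a$ be a non-decreasing admissible weight. There is a chaotic operator $T$ on $\ell^1(\N)$ such that $\ud_a\big(N(x,B(0,R))\big)=0$ for every hypercyclic vector $x$ and every $R>0$. In particular, $T$ is not $\U$-frequently hypercyclic with respect to $a$.
\end{theorem}

\begin{proof}
\emph{Construction.} Fix a dense sequence $(u_n)_{n\geq1}$ in $\ell^1$ with $u_n$ supported by the first $n-1$ coordinates. We cut the canonical basis into consecutive blocks $(e_{n,i})_{0\leq i<\Delta_n}$, $n\geq1$, and define $T$ block by block. Let $F_n$ be the span of the first $n$ blocks, with $F_0=\{0\}$ and $\Delta_0=1$.

Suppose that $T\colon F_{n-1}\to F_{n-1}$ is defined and that $T^{2\Delta_{n-1}}=I$ there. Then $u_n\in F_{n-1}$ is periodic. Choose successively $\eta_n>0$, an integer $h_n\geq1$, and a multiple $\Delta_n>2h_n$ of $2\Delta_{n-1}$, such that
\begin{equation}\label{param}
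\eta_n\sup_j\|T^ju_n\|\leq4^{-n},\qquad
\frac{2^{-h_n}}{\eta_n}\leq\frac1n,\qquad
\sup_{s\geq\Delta_n/2}h_n\Big(\frac1{\Delta_n}+\frac{a_s}{\sigma_s}\Big)\leq\frac1n .
\end{equation}
Put $f_{n,i}=2^{\min(i-h_n,0)}e_{n,i}$ and
\[
Tf_{n,i}=f_{n,i+1}\quad(i<\Delta_n-1),\qquad Tf_{n,\Delta_n-1}=-f_{n,0}+\eta_nu_n .
\]
Since $T^{\Delta_n}u_n=u_n$, we get $T^{2\Delta_n}f_{n,0}=f_{n,0}$. Hence $T^{2\Delta_n}=I$ on $F_n$, and the induction continues. As $\|Te_{n,i}\|\leq2$, the map $T$ extends to an operator on $\ell^1$. If $i+j=q\Delta_n+r$ with $0\leq i,r<\Delta_n$, then
\begin{equation}\label{iter}
T^jf_{n,i}=\begin{cases}f_{n,r}&\text{if $q$ is even,}\\-f_{n,r}+\eta_nT^ru_n&\text{if $q$ is odd.}\end{cases}
\end{equation}

\emph{Chaos.} Finitely supported vectors are periodic. If $x$ is such a vector and $z_n=f_{n,0}/\eta_n$, then $\|z_n\|\leq1/n$ and
\[
T^{\Delta_n}(x+z_n)=x+u_n-z_n\qquad\text{for all large }n .
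\]
Every tail of $(u_n)$ is dense, so for any two non-empty open sets $U,V$ some $T^j(U)$ meets $V$. By Birkhoff's transitivity theorem, $T$ is hypercyclic, hence chaotic.

\emph{Block estimates.} Let $x=\sum_{n,i}x_{n,i}f_{n,i}$ be hypercyclic, and let $\pi_n$ be the projection onto the $n$-th block. Put
\[
m_n=\sum_i|x_{n,i}|,\qquad g_n(j)=\sum_{i\,:\,(i+j)\bmod\Delta_n<h_n}|x_{n,i}| .
\]
We have $\pi_nT^j\pi_l=0$ for $l<n$, and \eqref{param} and \eqref{iter} give
\begin{align}
m_n-g_n(j)\leq\|\pi_nT^j\pi_nx\|&\leq m_n,\label{b1}\\
\|\pi_nT^j\pi_lx\|&\leq4^{-l}m_l&&(l>n),\label{b2}\\
\|\pi_nT^j\pi_lx\|&\leq4^{-l}\|x\|&&(l>n,\ j\leq\Delta_l/2).\label{b3}
\end{align}
For \eqref{b3}, note that only the indices $i\geq\Delta_l-j>h_l$ contribute, and $f_{l,i}=e_{l,i}$ for these.

A residue class modulo $\Delta$ has $\mu_s$-measure at most $1/\Delta+a_s/\sigma_s$. Indeed, its last element in $[0,s]$ has weight at most $a_s$, and each earlier element $j$ has weight at most the average of $a$ over $[j,j+\Delta[$. For fixed $i$, the condition $(i+j)\bmod\Delta_n<h_n$ describes $h_n$ residue classes. So \eqref{param} yields
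\begin{equation}\label{mean}
\frac1{\sigma_s}\sum_{j\leq s}a_jg_n(j)\leq\frac{m_n}{n}\qquad(s\geq\Delta_n/2).
\end{equation}

\emph{The dominant block.} The sequence $(2^{-n}m_n)$ is unbounded, since otherwise \eqref{b1} and \eqref{b2} would make $(\pi_1T^jx)_j$ bounded. For large $s$, let $n=n(s)$ maximize $2^{-n}m_n$ among the indices with $\Delta_n\leq2s$. Then $n\to\infty$ and $m_n\to\infty$ as $s\to\infty$.

Let $j\leq s$. For $l>n$, use \eqref{b2} and $m_l\leq2^{l-n}m_n$ when $\Delta_l\leq2s$, and use \eqref{b3} when $\Delta_l>2s$. Together with \eqref{b1}, this gives
\[
\|T^jx\|\geq\|\pi_nT^jx\|\geq m_n-g_n(j)-\sum_{l>n}2^{-l-n}m_n-\|x\|\geq\tfrac34m_n-g_n(j)-\|x\| .
\]
Once $m_n/4\geq R+\|x\|$, the inequality $\|T^jx\|<R$ therefore forces $g_n(j)>m_n/2$. By \eqref{mean} and Markov's inequality,
\[
\mu_s\big(N(x,B(0,R))\big)\leq\frac2{n(s)}\longrightarrow0 .\qedhere
\]
\end{proof}

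\end{document}
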